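# Spherical bundles of every possible rank on quartic double fivefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abuaf proved that the Calabi–Yau category of a general quartic double fivefold contains a spherical vector bundle of rank 6. We prove that it contains a spherical vector bundle of rank $r$ if and only if $r$ is even and $r\ge4$. For a very general fivefold, every nonzero numerical class is the class of a spherical object. The bundles are built from the irreducible representations of $\mathfrak{sl}_2$, and no computer calculation is used.

## 1. Introduction

We work over $\mathbb C$. Let $R=\mathbb C[a,b,c,u,v,w]$, let $f\in R_4$ be a smooth quartic, and let $\pi:X\to\mathbb P^5$ be the double cover $x^2=f$. The category
$$\mathcal A_X=\{F\in D^b(X): H^\bullet(X,F(-j))=0\text{ for }j=0,1,2,3\}$$
is Calabi–Yau of dimension 3 [Ku, Cor. 4.6]. An object $E\in\mathcal A_X$ is *spherical* if $\operatorname{Hom}^\bullet(E,E)=\mathbb C\oplus\mathbb C[-3]$. "General" means in a dense Zariski open subset of $R_4$, and "very general" means in a countable intersection of such subsets.

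**Known results.** Abuaf [Ab, Thm. 3.8] proved that $\mathcal A_X$ contains a spherical vector bundle of rank 6 for general $X$. His proof uses the $\mathrm{Spin}_{12}$-invariant quartic and Macaulay2. It follows the construction by Iliev and Manivel [IM] of a rank 9 spherical bundle on a general cubic sevenfold. Wu [Wu] recently used Abuaf's bundles to show that the stability manifold of $\mathcal A_X$ has infinitely many components. To my knowledge, these bundles and their images under autoequivalences are the only spherical objects previously exhibited in $\mathcal A_X$ for general $X$.

**New results.** We determine exactly which ranks occur.

**Theorem A.**

1. *Let $n\ge2$. For general $X$, the category $\mathcal A_X$ contains a spherical vector bundle $E_n$ of rank $2n$, with*
$$\pi_*E_n\cong\mathcal O(-1)^{2n}\oplus\mathcal O(-2)^{2n}.$$
2. *For every smooth $X$, each nonzero vector bundle in $\mathcal A_X$ has even rank at least $4$.*

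We also realize all nonzero classes in the numerical Grothendieck group $\mathcal N(\mathcal A_X)=K_0(\mathcal A_X)/\ker\chi$.

**Theorem B.**

1. *For general $X$, the lattice $\mathcal N(\mathcal A_X)$ is unimodular symplectic of rank 2. Spherical twists generate its full isometry group $\mathrm{SL}_2(\mathbb Z)$, and every primitive class is the class of a spherical object.*
2. *For very general $X$, every nonzero class in $\mathcal N(\mathcal A_X)$ is the class of a spherical object. In particular, the spherical objects form infinitely many orbits under the $\mathbb C$-linear exact autoequivalences of $\mathcal A_X$.*

For comparison, Abuaf's bundles have direct images $\mathcal O(-1)^{12}$ and $\mathcal O(-2)^{12}$. Their classes, and those of all their images under autoequivalences, are three times a primitive class. The case $n=3$ of Theorem A gives an independent proof of his existence theorem, with a different bundle.

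**Method.** We take the Koszul matrix factorization of a plane in one explicit fivefold and deform the sum of $n$ copies of it. The deformations are governed by two $n\times n$ matrices $T_1,T_2$. We choose the fivefold and its perturbation so that the leading obstruction equations are
$$[T_1,[T_1,T_2]]=-T_2,\qquad [T_2,[T_2,T_1]]=-T_1 .$$
These relations present $\mathfrak{so}_3\cong\mathfrak{sl}_2$, which has a rigid irreducible representation in each dimension. For $n\geq2$, the commutators then cancel the unwanted generators of the factorization, and a vector bundle in $\mathcal A_X$ remains.

The idea of binding $n$ branes by a representation of $\mathfrak{sl}_2$ is the "fuzzy sphere" of physics [My]; a two-matrix version appears in [SZ]. Constructing rigid objects on a special variety and then deforming them is the strategy of Clemens [Cl].

## 2. Numerical constraints

In this section $X$ is any smooth quartic double fivefold, and $h$ is the hyperplane class. By [La] and Poincaré duality, $H^{2i}(X,\mathbb Q)=\mathbb Qh^i$ for all $i$. Throughout the paper we put
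$$q=b^2-ac,\qquad J=(u,v,w,a^3,c^3,q)\subset R .$$
The ring $R/J$ has basis $a^ib^jc^k$ with $i,k\le2$ and $j\le1$. In particular,
$$(R/J)_4=\langle a^2c^2,\ a^2bc,\ abc^2\rangle,\qquad (R/J)_5=\langle a^2bc^2\rangle. \tag{1}$$

**Lemma 1.** *$X$ contains a surface that $\pi$ maps isomorphically onto a plane.*

*Proof.* Consider the map $(\ell_i,k_i,y)\mapsto\sum_{i=1}^3\ell_ik_i+y^2\in R_4$, where $\ell_i\in R_1$, $k_i\in R_3$ and $y\in R_2$. At $(u,v,w;\,a^3,b^3,c^3;\,q)$, its differential has image $(J+(b^3))_4$. Since $b^3\equiv abc \bmod J$, this image is $R_4$ by (1).

So a general quartic restricts to a square on some plane. This condition is closed, because squares form a closed cone and the Grassmannian is complete. Hence it holds for every quartic. If $f=y^2$ on a plane, the equation $x=y$ lifts that plane to $X$. ∎

**Proposition 2.** *Let $F\in\mathcal A_X$ have rank $r$ and $c_1(F)=mh$. Then $(r,m)\in2\mathbb Z\oplus\mathbb Z$, and*
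$$[\pi_*F]=2(r+m)[\mathcal O(-1)]-2m[\mathcal O(-2)].$$
*If $F'\in\mathcal A_X$ has invariants $(r',m')$, then $\chi(F,F')=\frac12(mr'-rm')$. Moreover, $F$ is not a vector bundle of rank 2.*

*Proof.* By Beilinson's decomposition, $\pi_*F\in\langle\mathcal O(-2),\mathcal O(-1)\rangle$. Write $[\pi_*F]=A[\mathcal O(-1)]+B[\mathcal O(-2)]$. We have
$$\operatorname{td}X=\Big(\frac h{1-e^{-h}}\Big)^6\,\frac{1+e^{-2h}}2 ,$$
so Grothendieck–Riemann–Roch gives $\operatorname{ch}F=(Ae^{-h}+Be^{-2h})/(1+e^{-2h})$. Therefore $A=2(r+m)$, $B=-2m$, and
$$\operatorname{ch}F=\frac{r+m-me^{-h}}{\cosh h}. \tag{2}$$

Write $\operatorname{ch}_kF=\nu_kh^k/k!$ and $c_2(F)=\gamma h^2$. Expanding (2) gives
$$(\nu_1,\nu_2,\nu_3,\nu_4)=\big(m,\,-(r+m),\,-2m,\,5(r+m)\big),\qquad \gamma=\tfrac12(m^2+m+r).$$
Restriction to the plane of Lemma 1 shows that $m$ and $\gamma$ are integers. Hence $r$ is even.

The Riemann–Roch pairing of $1/\cosh h$ with $e^{-h}/\cosh h$ equals
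$$\int_X\frac{e^{-h}}{\cosh^2h}\operatorname{td}X=\int_Xe^h\Big(1-\frac34h^2+\frac{11}{30}h^4\Big)=2\Big(\frac1{120}-\frac18+\frac{11}{30}\Big)=\frac12 .$$
Replacing $e^h$ by $e^{2h}$ or $e^{3h}$ in the middle expression gives the self-pairings $0$ and the opposite pairing $-\frac12$. With (2), this proves the formula for $\chi$.

Suppose that $F$ is a bundle of rank 2. Then Newton's identities give $\nu_3=m\nu_2-\gamma\nu_1$ and $\nu_4=m\nu_3-\gamma\nu_2$. The first reads $m(m+1)(m+2)=0$. For $m=0,-1,-2$, the second reads $10=2$, $5=-1$ and $0=-8$ respectively. This is a contradiction. ∎

This proves Theorem A(2). We call $(r,m)$ the *class* of $F$.

## 3. Square roots of quartics

Let $f\in R_4$ be arbitrary, possibly singular. A *square root* of $f$ is a graded free $R$-module $G$ of finite rank, together with an endomorphism $M$ of degree 2 such that $M^2=f\cdot\mathrm{id}$. Letting $x$ act by $M$ makes $G$ a maximal Cohen–Macaulay module over $S=R[x]/(x^2-f)$.

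To a square root we attach the complex of finite-dimensional vector spaces
$$C^k=\operatorname{End}_R(G)_{2k},\qquad d\varphi=M\varphi-(-1)^k\varphi M\qquad(k\in\mathbb Z).$$
Write $H^k(M)$ for its cohomology. We call $M$ **good** if $\dim H^0(M)\le1$, and $H^k(M)=0$ for $k<0$ and for $k=1,2$.

Write $[G]\in\mathbb Z[t^{\pm1}]$ for the class of $G$ as a graded $R$-module, with $[R(-j)]=t^j$.

**Lemma 3.** *Let $f$ be smooth and let $(G,M)$ be a good square root of $f$. Suppose that $[G]\equiv At+Bt^2 \bmod (1+t^2)$, with $(A,B)\neq(0,0)$. Then $\mathcal A_X$ contains a spherical object $E$ of class $\big(\frac{A+B}2,-\frac B2\big)$. If $G=R(-1)^A\oplus R(-2)^B$, then $E$ is a vector bundle with $\pi_*E=\mathcal O(-1)^A\oplus\mathcal O(-2)^B$.*

*Proof.* The ring $S$ is Gorenstein with parameter 4. Let $\mathcal T\subset D^b(\operatorname{gr}S)$ consist of the complexes $K$ of modules living in degrees $\ge1$ such that $\operatorname{Hom}^\bullet(K,S(-j))=0$ for all $j\ge1$. Orlov [Or, Lemma 2.4, Thm. 2.5 and its proof] shows the following:

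- The projection from $\mathcal T$ to the graded singularity category $D_{\rm sg}$ of $S$ is an equivalence.
- Sheafification embeds $\mathcal T$ in $D^b(X)$, and $D^b(X)=\langle\mathcal O(-4),\dots,\mathcal O(-1),\mathcal T\rangle$.

Since $\omega_X=\mathcal O(-4)$, Serre duality identifies the image of $\mathcal T$ with $\mathcal A_X$. Let $K\in\mathcal T$ correspond to $G\in D_{\rm sg}$, and let $E\in\mathcal A_X$ be its sheafification.

We have $S\cong\operatorname{Hom}_R(S,R)(-2)$. So the vanishing condition defining $\mathcal T$ says that $\operatorname{Hom}_R^\bullet(K,R(-j))=0$ for $j\ge3$. Thus a complex belongs to $\mathcal T$ exactly when its minimal free resolution over $R$ involves only $R(-1)$ and $R(-2)$. Moreover, $[K]\equiv[G]$ modulo $[S]=1+t^2$. Hence $[K]=At+Bt^2$. This gives the class of $E$ and shows that $E\ne0$.

The modules $S\otimes_RG(-2k)$, with alternating differentials $x\otimes1\mp1\otimes M$, form a complete resolution of $G$. Applying $\operatorname{Hom}_{\operatorname{gr}S}(-,G)$ to it gives the complex $C^\bullet$. Morphisms in $D_{\rm sg}$ are computed by complete resolutions [Bu], so $\operatorname{Hom}(E,E[k])=H^k(M)$ for all $k$. Goodness and Calabi–Yau duality now show that $E$ is spherical.

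If $G=R(-1)^A\oplus R(-2)^B$, then $G\in\mathcal T$, so $K=G$. Then $E$ is a sheaf with the stated direct image. It is therefore maximal Cohen–Macaulay, hence locally free on the smooth variety $X$. ∎

The rest of this section does not require $f$ to be smooth. First we recall how to remove trivial summands.

**Lemma 4.** *Let $(G,M)$ be a good square root of $f$. Let $N$ be the square-zero endomorphism induced by $M$ on $G/R_+G$. Then $f$ has a good square root on $R\otimes(\ker N/\operatorname{im}N)$.*

*Proof.* Choose homogeneous $g_i\in G$ such that the $N\bar g_i$ form a basis of $\operatorname{im}N$. The elements $g_i,Mg_i$ extend to a homogeneous basis of $G$. Let $\lambda_i$ be the coordinate dual to $Mg_i$. The map
$$y\longmapsto\sum_i\big(\lambda_i(My)\,g_i+\lambda_i(y)\,Mg_i\big)$$
is a projection onto the span of the $g_i,Mg_i$, and it commutes with $M$. Its kernel is a square root of $f$ with generators in the required degrees. The complex of this kernel is a direct summand of $C^\bullet$, so it is good. ∎

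Next we set up Kuranishi's method. Fix a square root $M$ of $f$. Let $H\subset C^2$ be a space of cocycles mapping isomorphically onto $H^2(M)$, and let $p:C^2\to H$ be a projection with $pd=0$. Write $\ker p=dC^1\oplus L$. Then $d$ is injective on $L$.

Let $\eta:C^2\to C^1$ be zero on $H\oplus L$ and any right inverse of $d$ on $dC^1$. Choose $\eta':C^3\to C^2$ such that $\eta'd$ is the projection onto $L$. Then
$$\mathrm{id}_{C^2}=d\eta+p+\eta'd,\qquad \eta d\eta=\eta .$$
For a small cocycle $\xi\in C^1$ and a small $g\in R_4$, the implicit function theorem gives a unique small solution $\delta\in C^1$ of
$$\delta=\xi+\eta(g-\delta^2), \tag{3}$$
and it is holomorphic in $(\xi,g)$. Put $\Omega=(M+\delta)^2-f-g=d\delta+\delta^2-g$.

**Lemma 5.** *We have $[\delta,\Omega]=-d\Omega$ and $\Omega=(1+\eta'\operatorname{ad}\delta)^{-1}p\Omega$. In particular, if $p\Omega=0$ then $M+\delta$ is a square root of $f+g$.*

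*Proof.* The first identity holds because $M+\delta$ commutes with $\Omega$. By (3), $d\delta=d\eta(g-\delta^2)$, and so $\eta\Omega=0$. Hence $\Omega=p\Omega+\eta'd\Omega=p\Omega-\eta'[\delta,\Omega]$. ∎

**Corollary 6.** *If some quartic has a good square root on $G$, then a general quartic has one.*

*Proof.* By semicontinuity, goodness is an open condition on the variety of pairs $(M,f)$ with $M^2=f$. So the quartics in question form a constructible set. At a good $M$ we have $H=0$. Lemma 5 with $\xi=0$ then shows that this set contains a Euclidean neighbourhood of $f$. It therefore contains a dense Zariski open set. ∎

## 4. An explicit square root

We write $\{y,z\}=yz+zy$.

### 4.1. The Koszul factorization

Let $\Lambda$ be the exterior algebra on $e_1,e_2,e_3$, each of degree 1. Consider the following operators on $\Lambda$:

- $\psi_i=e_i\wedge-$, of degree $1$;
- $\phi_i$, twice the contraction with $e_i^*$, of degree $-1$;
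- $\sigma=(-1)^{\deg}$, of degree $0$.

Let $U$ be their span, with the form $\langle s,s'\rangle=\frac12\{s,s'\}$. Its only nonzero values on this basis are $\langle\psi_i,\phi_i\rangle=1$ and $\langle\sigma,\sigma\rangle=1$.

Put $Q=3c^2-ua$. On $R\otimes\Lambda$ define
$$M_0=u\psi_1+v\psi_2+w\psi_3+(a^3+uQ)\phi_1+a^2b\,\phi_2+c^3\phi_3+q\sigma .$$
This is a square root of
$$f_0=q^2+2\,(ua^3+u^2Q+va^2b+wc^3).$$
From now on, $(C^\bullet,d)$ is the complex of $M_0$.

The space $\Lambda$ is a spin module for the seven-dimensional quadratic space $U$. Antisymmetrized multiplication therefore identifies $\operatorname{End}\Lambda$ with $\bigwedge^{\rm even}U$, and also with $\bigwedge^{\rm odd}U$. We use the first identification for $C^k$ with $k$ even, and the second for $k$ odd. Then $d$ is contraction with $2\langle M_0,-\rangle$. Up to the factor 2, it is the Koszul differential on $R\otimes\bigwedge U$ of the seven coefficients of $M_0$.

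The six coefficients other than $\langle M_0,\psi_2\rangle=a^2b$ form a regular sequence generating $J$. Taking the coefficients of $\psi_2$ and of $1$ modulo $J$ thus gives a quasi-isomorphism from this Koszul complex to
$$(R/J)\,\psi_2\xrightarrow{\ 2a^2b\ }R/J .$$
Set $I=J+(a^2b)$. We obtain
$$H^k(M_0)=\begin{cases}(R/I)_{2k}& k\text{ even},\\ \{y\in(R/J)_{2k-1}:a^2b\,y=0\}&k\text{ odd}.\end{cases}$$
So $H^k(M_0)=0$ for $k<0$. By (1),
$$H^0(M_0)=\mathbb C,\qquad H^1(M_0)=\mathbb Ca\oplus\mathbb Cb,\qquad H^2(M_0)=\mathbb C\alpha\oplus\mathbb C\beta, \tag{4}$$
where $\alpha=a^2c^2$ and $\beta=abc^2$.

Let $H\subset C^2$ be spanned by the scalar endomorphisms $\alpha$ and $\beta$. Let $p:C^2\to H$ take the $\bigwedge^0U$-component modulo $I$.

Define $\tau:C^3\to\mathbb C$ by requiring that the coefficient of $\psi_2$ in $y$ be $-\tau(y)\,a^2bc^2$ modulo $J$. Then $\tau d=0$.

### 4.2. Cocycles and their products

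Put $\theta=\psi_1-Q\phi_1$. Then $\langle M_0,\theta\rangle=a^3$, $\langle\theta,\theta\rangle=-2Q$ and $\langle\theta,\phi_1\rangle=1$. Define the following elements of $C^1$:
$$\begin{aligned}
s_1&=b\theta-a\psi_2, & s_{11}&=3a\psi_3-ab^2\phi_1+3c^2\sigma,\\
s_2&=c\theta-b\psi_2+a^2\sigma,\qquad & s_{12}=s_{21}&=3b\psi_3-abc\,\phi_1,\\
\mu&=\tfrac12c^2(\sigma+a\phi_1), & s_{22}&=3c\psi_3-ac^2\phi_1-\tfrac12a\theta .
\end{aligned}$$

We have $\langle M_0,s_1\rangle=\langle M_0,s_2\rangle=0$. By (4), the cocycles $s_1,s_2$ form a basis of $H^1(M_0)$. Next,
$$\langle s_1,s_1\rangle=-2b^2Q,\qquad\langle s_1,s_2\rangle=-2bcQ,\qquad\langle s_2,s_2\rangle=-2c^2Q+a^4,$$
$$\langle M_0,s_{11}\rangle=b^2Q,\qquad\langle M_0,s_{12}\rangle=bcQ,\qquad\langle M_0,s_{22}\rangle=c^2Q-\tfrac12a^4 .$$
Thus
$$ds_{ij}=-\langle s_i,s_j\rangle,\qquad d\mu=g_0,\quad\text{where } g_0=c^2(q+ua). \tag{5}$$

Let $U'\subset U$ be spanned by $\psi_1,\psi_2,\phi_1,\phi_2,\sigma$. The subcomplex $R\otimes\bigwedge U'$ is a Koszul complex on five elements. Four of them, namely $u,v,q,a^3+uQ$, form a regular sequence, so its second homology vanishes. Since $s_1\wedge s_2$ is a cycle in this subcomplex, there is an $\omega\in C^1$ with
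$$\omega\in R\otimes{\textstyle\bigwedge^3}U',\qquad d\omega=-s_1\wedge s_2. \tag{6}$$

The five elements $ds_{11},ds_{12},ds_{22},d\mu,d\omega$ are linearly independent. We choose $\eta$ to send them to $s_{11},s_{12},s_{22},\mu,\omega$ respectively.

We will need the following pairings, where $\equiv$ denotes congruence modulo $I$:
$$\begin{array}{c|cccc}
\langle\ ,\ \rangle& s_{11}&s_{12}&s_{22}&2\mu\\ \hline
s_1&-ab^3\equiv0&-ab^2c\equiv-\alpha&abQ-abc^2\equiv2\beta&abc^2\equiv\beta\\
s_2&3a^2c^2-ab^2c\equiv2\alpha&-abc^2\equiv-\beta&acQ-ac^3\equiv0&a^2c^2+ac^3\equiv\alpha
\end{array}\tag{7}$$
Finally, the $\psi_2$-coefficients of $s_1$ and $s_2$ are $-a$ and $-b$, so
$$\tau(\alpha s_1)=\tau(\beta s_2)=0,\qquad\tau(\alpha s_2)=\tau(\beta s_1)=1. \tag{8}$$

## 5. Good square roots from representations of $\mathfrak{sl}_2$

Fix $n\ge1$. Let $V$ be the irreducible $n$-dimensional representation of $\mathfrak{so}_3\cong\mathfrak{sl}_2$, given by operators with
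$$[T_1^\circ,T_2^\circ]=T_3^\circ,\qquad[T_2^\circ,T_3^\circ]=T_1^\circ,\qquad[T_3^\circ,T_1^\circ]=T_2^\circ .$$

**Proposition 7.** *For small $\varepsilon\ne0$, the quartic $f_0+\varepsilon^2g_0$ has a good square root $M_\varepsilon$ on $R\otimes\Lambda\otimes V$. If $n\ge2$, it also has a good square root on $R(-1)^{2n}\oplus R(-2)^{2n}$.*

*Proof.* The square root $M_0\otimes\mathrm{id}_V$ has complex $C_V^\bullet=C^\bullet\otimes\operatorname{End}V$. We extend $d,p,\eta,\eta',\tau$ by tensoring with the identity of $\operatorname{End}V$.

**Step 1: the obstruction.** Let $T=(T_1,T_2)\in(\operatorname{End}V)^2$ vary in a bounded neighbourhood of $T^\circ=(T_1^\circ,T_2^\circ)$. Put
$$T_3=[T_1,T_2],\qquad\delta_1=s_1T_1+s_2T_2 .$$
Let $\delta=\delta(T,\varepsilon)$ solve (3) with $\xi=\varepsilon\delta_1$ and $g=\varepsilon^2g_0$, and let $\Omega=\Omega(T,\varepsilon)$ be as in Lemma 5.

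We have $\delta_1^2=\sum_{i,j}\langle s_i,s_j\rangle T_iT_j+(s_1\wedge s_2)T_3$. By (5), (6) and the choice of $\eta$,
$$\delta=\varepsilon\delta_1+\varepsilon^2\delta_2+O(\varepsilon^3),\qquad\delta_2=\sum_{i,j}s_{ij}T_iT_j+\omega T_3+\mu, \tag{9}$$
and $d\delta_2=g_0-\delta_1^2$. Since $pd=0$, it follows that
$$p\Omega=p(\delta^2-\varepsilon^2g_0)=\varepsilon^3\kappa(T,\varepsilon),$$
where $\kappa$ is holomorphic and $\kappa(T,0)=p\{\delta_1,\delta_2\}$.

The Clifford product of a vector and a 3-vector has no scalar component, so $\omega$ does not contribute to $\kappa(T,0)$. Table (7) gives
$$\begin{aligned}
\kappa(T,0)&=\sum_{i,j,k}p\langle s_k,s_{ij}\rangle\,\{T_k,T_iT_j\}+\sum_kp\langle s_k,2\mu\rangle\,T_k\\
&=\alpha\big(2\{T_2,T_1^2\}-\{T_1,\{T_1,T_2\}\}+T_2\big)+\beta\big(2\{T_1,T_2^2\}-\{T_2,\{T_1,T_2\}\}+T_1\big)\\
&=\alpha\big([T_1,[T_1,T_2]]+T_2\big)+\beta\big([T_2,[T_2,T_1]]+T_1\big).
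\end{aligned}$$
Thus the equation $\kappa(T,0)=0$ says exactly that $T_1,T_2,T_3$ satisfy the relations of $\mathfrak{so}_3$.

Lemma 5 and $\tau d=0$ give $\tau[\delta,\Omega]=0$. This can be written as
$$\mathcal B(T,\varepsilon)\,\kappa(T,\varepsilon)=0, \tag{10}$$
where
$$\mathcal B=\tau\circ\operatorname{ad}(\delta/\varepsilon)\circ(1+\eta'\operatorname{ad}\delta)^{-1}:H\otimes\operatorname{End}V\to\operatorname{End}V$$
is holomorphic in $(T,\varepsilon)$. By (8),
$$\mathcal B(T,0)(\alpha A_1+\beta A_2)=[T_2,A_1]+[T_1,A_2].$$

**Step 2: an exact solution.** Consider the sequence
$$\operatorname{End}V\xrightarrow{\ \partial_0\ }(\operatorname{End}V)^2\xrightarrow{\ \partial_1\ }H\otimes\operatorname{End}V\xrightarrow{\ \partial_2\ }\operatorname{End}V .$$
Here $\partial_0A=([T_1^\circ,A],[T_2^\circ,A])$, the map $\partial_1$ is the derivative of $\kappa(-,0)$ at $T^\circ$, and $\partial_2=\mathcal B(T^\circ,0)$.

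By Schur's lemma, $\ker\partial_0$ consists of the scalars. So does the orthogonal complement of $\operatorname{im}\partial_2$ for the trace form. The kernel of $\partial_1$ is the space of first-order deformations of the representation $V$. It equals $\operatorname{im}\partial_0$, because $H^1(\mathfrak{so}_3,\operatorname{End}V)=0$ by Whitehead's lemma. Hence
$$\operatorname{rk}\partial_0=\operatorname{rk}\partial_2=n^2-1,\qquad\operatorname{rk}\partial_1=n^2+1. \tag{11}$$
Differentiating (10) at $(T^\circ,0)$ gives $\partial_2\partial_1=0$. By (11), $\operatorname{im}\partial_1=\ker\partial_2$.

Let $W$ be a complement of this subspace in $H\otimes\operatorname{End}V$. The map $T\mapsto\kappa(T,0)\bmod W$ vanishes at $T^\circ$ and is a submersion there. So there is a holomorphic curve $T(\varepsilon)$ with $T(0)=T^\circ$ and $\kappa(T(\varepsilon),\varepsilon)\in W$.

For small $\varepsilon$, the map $\mathcal B(T(\varepsilon),\varepsilon)$ is injective on $W$. Hence (10) forces $\kappa(T(\varepsilon),\varepsilon)=0$. By Lemma 5,
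$$M_\varepsilon=M_0+\delta(T(\varepsilon),\varepsilon)$$
is a square root of $f_0+\varepsilon^2g_0$.

**Step 3: $M_\varepsilon$ is good.** Let $d_\varepsilon$ be the differential of $M_\varepsilon$. Call $y\in C_V^{k+1}$ a *leading vector* if $d_\varepsilon z(\varepsilon)=\varepsilon^jy+O(\varepsilon^{j+1})$ for some $j\ge0$ and some holomorphic $z(\varepsilon)\in C_V^k$. Linear independence is an open condition. So for small $\varepsilon\neq0$, the rank of $d_\varepsilon$ on $C_V^k$ is at least the dimension of the span of the leading vectors.

Every element of $dC_V^k$ is a leading vector. For $k=0,1,2$ we exhibit $\operatorname{rk}\partial_k$ further leading vectors, independent modulo $dC_V^k$.

- **$k=0$.** For $A\in\operatorname{End}V$ we have $d_\varepsilon A=\varepsilon\sum_is_i[T_i^\circ,A]+O(\varepsilon^2)$. The elements $s_1,s_2$ are independent modulo $dC^0$.

- **$k=1$.** By Lemma 5, $\Omega(T,\varepsilon)=\varepsilon^3\kappa(T,0)+O(\varepsilon^4)$. Differentiate with respect to $T$ in a direction $\dot T$, and evaluate at $T(\varepsilon)$. This gives $d_\varepsilon\dot\delta=\varepsilon^3\partial_1\dot T+O(\varepsilon^4)$, where $\dot\delta$ is the corresponding derivative of $\delta$. The space $H\otimes\operatorname{End}V$ meets $dC_V^1$ only in zero.

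- **$k=2$.** For $z\in H\otimes\operatorname{End}V$ we have $d_\varepsilon z=\varepsilon[\delta_1(T^\circ),z]+O(\varepsilon^2)$. The map $\tau$ sends this leading vector to $\partial_2z$, and it kills $dC_V^2$.

Put $\partial_k=0$ for $k<0$. For $k\le2$ and small $\varepsilon\ne0$ we conclude that
$$\dim H^k(M_\varepsilon)\le n^2\dim H^k(M_0)-\operatorname{rk}\partial_k-\operatorname{rk}\partial_{k-1}.$$
Only finitely many $k$ are involved, since $C_V^k=0$ for $k\le-2$. By (4) and (11), the right side is $1$ for $k=0$ and is $0$ for all other $k\le2$. So $M_\varepsilon$ is good.

**Step 4: cancelling generators.** Assume $n\ge2$. Decompose $M_\varepsilon=\sum_{j\le2}M^{(j)}$, where $M^{(j)}$ has degree $j$ on $\Lambda$ and coefficients in $R_{2-j}$. The operator $N$ of Lemma 4 is the constant matrix $M^{(2)}$. It has two components,
$$N_0:\Lambda^0\otimes V\to\Lambda^2\otimes V,\qquad N_1:\Lambda^1\otimes V\to\Lambda^3\otimes V .$$
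We claim that $N_0$ is injective and $N_1$ is surjective for small $\varepsilon\ne0$.

Since $M_\varepsilon^2$ is scalar, its part of degree 2 on $\Lambda$ vanishes:
$$\{N,M^{(0)}\}+(M^{(1)})^2=0. \tag{12}$$
We compute $N$ by evaluating (12) at the point $b=1$, $a=c=u=v=w=0$. At this point,
$$M_0=\sigma,\quad s_1=\psi_1,\quad s_2=-\psi_2,\quad s_{12}=3\psi_3,\quad s_{11}=s_{22}=\mu=0 .$$
Write $T_i$ for $T_i(\varepsilon)$. Then (9) gives $N=O(\varepsilon^2)$, $M^{(0)}=\sigma+O(\varepsilon^2)$, and
$$M^{(1)}=\varepsilon Y+3\varepsilon^2\psi_3\{T_1,T_2\}+O(\varepsilon^3),\qquad Y=\psi_1T_1-\psi_2T_2+\varepsilon\,\omega^{(1)}T_3 .$$
Here $\omega^{(1)}$ is the part of $\omega$ of degree 1 on $\Lambda$. By (6), it is a combination of $\psi_1\wedge\psi_2\wedge\phi_1$ and $\psi_1\wedge\psi_2\wedge\phi_2$.

The algebra generated by $\psi_1,\psi_2,\phi_1,\phi_2$ has degree 2 part $\mathbb C\psi_1\psi_2$. Hence $Y^2=-\psi_1\psi_2Z$ for some $Z\in\operatorname{End}V$ with $Z=T_3+O(\varepsilon)$. We also have
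$$[T_1,\{T_1,T_2\}]=\{T_1,T_3\},\qquad[T_2,\{T_1,T_2\}]=-\{T_2,T_3\}.$$
Since $N$ commutes with $\sigma$, equation (12) becomes
$$2\sigma N=\varepsilon^2\psi_1\psi_2Z-3\varepsilon^3\big(\psi_1\psi_3\{T_1,T_3\}+\psi_2\psi_3\{T_2,T_3\}\big)+O(\varepsilon^4).$$

Thus $N_0$ is a column, and $N_1$ is a row, of three $n\times n$ blocks. Divide each block by the appropriate nonzero multiple of $\varepsilon^2$ or $\varepsilon^3$, which does not change the ranks. In both cases the three blocks then tend, as $\varepsilon\to0$, to
$$T_3^\circ,\qquad\{T_1^\circ,T_3^\circ\},\qquad\{T_2^\circ,T_3^\circ\}. \tag{13}$$

If $T_3^\circ y=0$, then
$$\{T_1^\circ,T_3^\circ\}y=[T_3^\circ,T_1^\circ]y=T_2^\circ y,\qquad\{T_2^\circ,T_3^\circ\}y=[T_3^\circ,T_2^\circ]y=-T_1^\circ y .$$
So the common kernel of the operators (13) consists of invariant vectors. It is zero because $n\ge2$. The same argument for the dual representation shows that their images span $V$. Having maximal rank is an open condition, so the claim follows.

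The graded space $\Lambda\otimes V$ has dimensions $n,3n,3n,n$ in degrees $0,1,2,3$. By the claim, $\ker N/\operatorname{im}N$ has dimensions $0,2n,2n,0$. Lemma 4 now gives a good square root on $R(-1)^{2n}\oplus R(-2)^{2n}$. ∎

## 6. Proofs of the theorems

**Proof of Theorem A.** Part (2) was proved in Section 2. For part (1), let $n\ge2$. By Proposition 7 and Corollary 6, a general quartic has a good square root on $R(-1)^{2n}\oplus R(-2)^{2n}$. A general quartic is also smooth. Lemma 3 gives a spherical vector bundle $E_n\in\mathcal A_X$ with the stated direct image. Its class is $(2n,-n)$. ∎

**Proof of Theorem B.** (1) Apply Proposition 7 with $n=1$, and then Corollary 6. A general quartic has a good square root on $G=R\otimes\Lambda$, and hence also on $G(1)$. Modulo $1+t^2$,
$$[G]=(1+t)^3\equiv2t+2t^2,\qquad[G(1)]\equiv2t-2t^2 .$$
Lemma 3 gives spherical objects $E_1,E_1'\in\mathcal A_X$ of classes $(2,-1)$ and $(0,1)$. These classes form a basis of $2\mathbb Z\oplus\mathbb Z$, and $\chi(E_1,E_1')=-1$. By Proposition 2, the map $(r,m)$ therefore identifies $\mathcal N(\mathcal A_X)$ with $2\mathbb Z\oplus\mathbb Z$, and $\chi$ is a unimodular symplectic form on it.

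The twist along a spherical object $E$ is an autoequivalence of $\mathcal A_X$ [ST, AL]. It acts on classes by $y\mapsto y-\chi(E,y)[E]$. In the basis $[E_1],[E_1']$, the twists along $E_1$ and $E_1'$ act by
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
These matrices generate $\mathrm{SL}_2(\mathbb Z)$, which acts transitively on primitive vectors. So every primitive class is $[\Psi E_1]$ for some autoequivalence $\Psi$.

(2) For very general $X$, the objects $E_1'$ and $E_n$, for all $n\ge1$, exist simultaneously. We have $[E_n]=n[E_1]$. By (1), any nonzero class has the form $n[\Psi E_1]$ with $n\ge1$ and $\Psi$ an autoequivalence. It is therefore the class of the spherical object $\Psi E_n$.

Autoequivalences preserve divisibility in $\mathcal N(\mathcal A_X)$, so the objects $E_n$ lie in pairwise distinct orbits. ∎
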